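\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}

\title{Non-universality of pinch-off for the viscous slender jet equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The breakup of a viscous liquid jet is expected to be universal: whatever the initial data, the radius should vanish linearly in time, at isolated points, and leave a parabolic tip on each side. We prove that this fails for smooth solutions of the slender jet equations. The set on which the jet breaks can be any closed porous set, and thus a Cantor set of any dimension less than one. The minimum radius can behave like $(t_*-t)^\beta$ for any $\beta\in(1,2)$, or have no exponent at all. The shape of the jet at the singular time can be prescribed within a large class. All of this occurs for data arbitrarily close to a cylinder at rest. The proof uses the effective velocity to split the system into a parabolic equation, which we solve forward in time, and an ordinary differential equation, which we solve backward from the singularity.
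\end{abstract}

\section{Introduction}

\subsection{Presentation of the model}

We consider spatially periodic solutions of the slender jet equations
\begin{equation}\label{jet}
\left\{
\begin{aligned}
&\p_t h+u\,\p_z h+\tfrac12 h\,\p_z u=0,\\
&\p_t u+u\,\p_z u+\p_z\Big(\frac1h\Big)=\frac{\eps}{h^2}\,\p_z(h^2\p_z u).
\end{aligned}
\right.
\end{equation}
Here $h>0$ is the radius of an axisymmetric liquid column and $u$ is its axial velocity. The ratio of surface tension to density is $1$, and $\eps>0$ is three times the kinematic viscosity. The system is the leading order of the long-wave approximation of Eggers and Dupont \cite{ED}. In terms of $\rho=h^2$, it is the one-dimensional compressible Navier--Stokes system with the degenerate viscosity $\eps\rho$ and the negative pressure $-\sqrt\rho$. Constantin, Drivas, Nguyen and Pasqualotto \cite{CDNP} proved that it is locally well posed, and that a smooth periodic solution can be continued as long as $h$ stays bounded away from zero. The only possible singularity is therefore pinch-off.

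According to the theory of Eggers \cite{E93,E95}, pinch-off retains no memory of the data. Near the singular point $(t_*,z_*)$ one should have
\begin{equation}\label{eggers}
h(t,z)\approx (t_*-t)\,\Phi\Big(\frac{z-z_*}{\sqrt{t_*-t}}\Big),
\end{equation}
where the numerically computed profile $\Phi$ is asymmetric and grows quadratically. Brenner, Lister and Stone \cite{BLS} found a countable family of such profiles, all with the same exponents. The computations of \cite{DZSE} indicate that the first one is linearly stable. Thinning is also linear for the similarity solutions without inertia \cite{Pap,BLS}. Other exponents appear in the similarity solutions of Ting and Keller \cite{TK}, but these concern $\eps=0$, where the system is elliptic and its Cauchy problem is ill posed.

This leaves the following question, to which we have found no rigorous answer in the literature. \emph{If $\eps>0$, must a smooth solution of \eqref{jet} that pinches off do so at isolated points, with the scaling \eqref{eggers}?} We show that the answer is no. The rate, the singular set and the final shape can all be prescribed. Continua of rates and Cantor sets of singularities are known for nonlinear wave equations \cite{KST,KV}, where one can solve backward from the singular time. System \eqref{jet} cannot be solved backward, because of the viscosity.

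Our starting point is the method of Del\'eage and Mehmood \cite{DM} for congested travelling waves of the Aw--Rascle system. They work in mass coordinates with the effective velocity, whose equation has no viscous term, and with integrated variables. They then run a fixed point argument in which the small quantity is the perturbation \emph{divided by the distance of a reference solution to the singular state}. We follow this scheme, with the singular state $h=0$ and a reference solution $H$ of the inviscid problem, so that the small quantity is $(h-H)/H$.

The difference is that the effective velocity is constant in time in \cite{DM}, whereas here it is amplified at the unbounded rate $1/(2\eps h)$. We therefore solve for it backward in time, and for the velocity forward in time. This forward--backward problem has a comparison principle when the relative perturbation is small, which replaces the weighted energy estimates of \cite{DM}. Moreover, the amplification becomes a damping that erases the singularities of the final shape at all earlier times.

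The main results are stated in the next subsection. Section \ref{sec:inviscid} constructs the reference solution. Section \ref{sec:viscous} solves the forward--backward problem, and Section \ref{sec:original} returns to \eqref{jet}. Two maximum principle lemmas are proved in the appendices.

\subsection{Main results}

We take the period equal to $1$ and fix three objects.
\begin{itemize}
\item[(A1)] A nonempty, closed, $1$-periodic set $E\subset\R$ which is \emph{porous}. This means that, for some $c>0$, every interval $I$ with $|I|\le1$ contains a point where $d_E:=\operatorname{dist}(\cdot,E)\ge c|I|$.
\item[(A2)] A function $\omega:(0,1]\to(0,1]$ with $\omega(1)=1$, such that $\omega(\ell)/\ell^2$ is nondecreasing and tends to $0$ as $\ell\to0$, and $\omega(\ell)/\ell^p$ is nonincreasing for some $p>2$. We set $\omega(0)=0$.
\item[(A3)] A $1$-periodic function $h_*$ which vanishes on $E$, is smooth outside $E$, and satisfies there
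\[
h_*\asymp\omega(d_E),\qquad |\p_z^jh_*|\le C_j\,\omega(d_E)\,d_E^{-j}\quad(j\ge1).
\]
\end{itemize}
We write $f\asymp g$ for $cg\le f\le Cg$. Unless stated otherwise, the positive constants $c,C$ depend only on $E,\omega,h_*$. For any $E$ and $\omega$, a Whitney partition of unity provides functions satisfying (A3).

A neck of length $\ell$ and radius $\omega(\ell)$ has the mass and the capillary time
\[
m(\ell):=\ell\,\omega(\ell)^2,\qquad T(\ell):=\ell\,\omega(\ell)^{1/2}.
\]
These satisfy
\begin{equation}\label{scales}
\frac{\omega}{m^2}=\frac1{\omega^2T^2},\qquad
\frac\omega T=\frac{\omega^{5/2}}{m}=\frac{\sqrt\omega}{\ell}\le1,\qquad
\lim_{\ell\to0}\frac{\omega}{T}=0 .
\end{equation}

In the mass coordinate $x$, given by $dx=h^2dz-h^2u\,dt$, and with $v:=h^{-2}$, system \eqref{jet} reads
\begin{equation}\label{lag}
\p_tv=\p_xu,\qquad \p_tu=\p_x\sigma,\qquad \sigma:=h+\eps h^4\p_xu .
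\end{equation}
The tension $\sigma$ is the active potential of \cite{CDNP}. The effective velocity $w:=u+\eps\p_x(h^2)$ solves
\begin{equation}\label{weq}
\p_tw=\p_xh=\frac{w-u}{2\eps h}.
\end{equation}
Hence $u$ and $w$ have primitives $U$ and $W$ in $x$ with $\p_tU=\sigma$, $\p_tW=h$ and $W-U=\eps h^2$. Our unknowns are these two time derivatives. We place the singularity at $t=0$ and set $\tau=-t$. The system becomes
\begin{equation}\label{fb}
\eps\,\p_\tau(h^2)=\sigma-h,\qquad \p_\tau^2(h^{-2})=\p_x^2\sigma .
\end{equation}

Let $X_0$ be the inverse of the map $z\mapsto\int_0^zh_*^2$, and put
\[
M:=\int_0^1h_*^2\,dz,\qquad H_0:=h_*\circ X_0,\qquad F:=X_0^{-1}(E),\qquad d_F:=\operatorname{dist}(\cdot,F).
\]
Solutions in mass coordinates are always $M$-periodic in $x$. We define the local length scale
\[
\lambda(\tau,x):=\min\big\{\ell\in[0,1]:\ T(\ell)\ge\min(\tau,1),\ m(\ell)\ge\min(d_F(x),1)\big\}.
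\]
It is nondecreasing in $\tau$, and positive on $\Pi:=([0,\infty)\times\R)\setminus(\{0\}\times F)$. We abbreviate $\omega(\lambda),m(\lambda),T(\lambda)$ to $\omega_\lambda,m_\lambda,T_\lambda$. The first result provides the reference solution.

\begin{proposition}\label{prop:H}
There are $\mu>0$ and a positive function $H\in C^\infty(\Pi)$ such that
\begin{equation}\label{inv}
\mathcal N(H):=\p_\tau^2(H^{-2})-\p_x^2H=0,\qquad H(0,\cdot)=H_0\ \text{ on }\R\setminus F,
\end{equation}
and
\begin{equation}\label{Hest}
H\asymp\omega_\lambda,\qquad
|\p_\tau^i\p_x^jH|\le C_{ij}\,\omega_\lambda T_\lambda^{-i}m_\lambda^{-j}e^{-2\mu\tau}\quad(i+j\ge1).
\end{equation}
\end{proposition}

The next result states that a viscous solution stays close to $H$, in the relative sense, up to the singular time.

\begin{theorem}[Existence for the forward--backward system]\label{thm:fb}
There are $\eps_0,C>0$ such that, for $0<\eps\le\eps_0$, system \eqref{fb} has a positive solution $(h,\sigma)\in C^\infty((0,\infty)\times\R)$ with
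\begin{equation}\label{rel}
\Big|\frac{h-H}{H}\Big|+\Big|\frac{\sigma-H}{H}\Big|\le C\eps\le\frac12,\qquad |h(\tau,x)-H_0(x)|\le C\tau .
\end{equation}
For each $\tau_0>0$, every derivative of $h$ and $\sigma$ is bounded on $[\tau_0,\infty)\times\R$.
\end{theorem}

In the original variables this gives our main theorem.

\begin{theorem}[Pinch-off with prescribed shape]\label{thm:main}
Assume \textup{(A1)--(A3)} and $0<\eps\le\eps_0$. Then \eqref{jet} has a $1$-periodic solution $(h,u)\in C^\infty((-\infty,0)\times\R)$, with $h>0$, such that:
\begin{enumerate}
\item $h(t,\cdot)\to h_*$ uniformly as $t\to0$;
\item $\min_zh(t,z)\asymp\omega(\ell)$ for $-1\le t<0$, where $\ell$ is defined by $T(\ell)=|t|$;
\item $(h,u)(t,\cdot)\to(\sqrt M,0)$ in $C^k$ for every $k$, as $t\to-\infty$.
\end{enumerate}
\end{theorem}

For instance, the symmetric shape $h_*=\sin^4(\pi z)$ is reached with $\min h\asymp|t|^{4/3}$. By scaling, the smallness of $\eps$ can be traded for a long period.

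\begin{corollary}[Failure of universality]\label{cor}
Fix any viscosity $\eps>0$, any radius $R>0$ and any set $E$ satisfying \textup{(A1)}. Let $\varrho:(0,1]\to(0,\infty)$ be such that $\varrho(s)/s$ is nondecreasing and tends to $0$ as $s\to0$, and $\varrho(s)/s^{\beta}$ is nonincreasing for some $\beta<2$.

Then, for every sufficiently large $L$, there are smooth $L$-periodic data, arbitrarily close to $(R,0)$ in $C^\infty$, with the following property. The solution of \eqref{jet} is smooth and positive up to a finite time $t_*$. As $t\to t_*$, the radius converges uniformly to a function whose zero set is exactly $LE$, and
\[
\min_zh(t,z)\asymp\varrho(t_*-t),
\]
with constants independent of $t$.
\end{corollary}

\begin{remark}
Admissible rates include $s^\beta$ for every $\beta\in(1,2)$, the almost linear rate $s/\log(e^2/s)$, and
$s^{\frac32+\frac14\sin\log\log(e/s)}$, which has no exponent. Admissible sets include all nonempty sets that are finite modulo $1$, and self-similar Cantor sets of any dimension in $(0,1)$. In the second case the jet splits into infinitely many drops at its first singular time.
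\end{remark}

\begin{remark}
Exponents $\beta<1$ cannot occur. This follows from a computation of Burtea and Haspot \cite{BH}, adapted to \eqref{lag}. By \eqref{weq}, the function $y=\p_xw+v^{3/2}/(3\eps)$ satisfies
\[
\p_ty=\frac{\p_xw}{2\eps h}-\frac{(\p_xh)^2}{h}\le\frac{y}{2\eps h}.
\]
If $\min h\ge c(t_*-t)^\beta$ with $\beta<1$, then $y$ is bounded above. At a spatial maximum of $v$ we have $\p_tv=\p_xw-\eps\p_x^2(h^2)\le y$. So $v$ stays bounded, and there is no pinch-off.
\end{remark}

\begin{remark}
We expect these solutions to be very unstable, and our results do not contradict the conjecture that \eqref{eggers} holds for generic data. They concern the model \eqref{jet} and $C^\infty$ data. We make no claim about analytic data, exponents $\beta\ge2$, or the three-dimensional free boundary problem.
\end{remark}

\section{Properties of the inviscid solution}\label{sec:inviscid}

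\subsection{Preliminary estimates}

By (A2), each of $\omega,m,T$ has a logarithmic derivative $\ell f'/f$ lying between two positive constants. Thus $\ell\asymp\ell'$ if and only if one of these functions, and hence each of them, takes comparable values at $\ell$ and $\ell'$. Set $\alpha:=1/(2p+1)$.

\begin{lemma}[Estimates on $H_0$]\label{lem:data}
Let $\ell\in(0,1]$.
\begin{itemize}
\item[(a)] At the points $(0,x)$ with $x\notin F$, we have $H_0\asymp\omega_\lambda$ and $|\p_x^jH_0|\le C_j\omega_\lambda m_\lambda^{-j}$.
\item[(b)] $H_0\le C\omega(\ell)\big(1+d_F/m(\ell)\big)$.
\item[(c)] The set $F$ is null, $\int_0^MH_0^{-2}dx=1$, and every interval $J$ satisfies
\[
\int_JH_0^{-2}dx\le C\ell\Big[\frac{|J|}{m(\ell)}+\Big(\frac{|J|}{m(\ell)}\Big)^\alpha\Big].
\]
\item[(d)] If $d_F(x_0)\le m(\ell)$, there is $x_1$ with $|x_1-x_0|\le Cm(\ell)$ and $d_F(x_1)\ge c\,m(\ell)$.
\end{itemize}
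\end{lemma}

\begin{proof}
Let $z=X_0(x)\notin E$. Integrating $h_*^2$ from $z$ to the two ends of the component of $\R\setminus E$ containing $z$, we get $d_F(x)\asymp m(d_E(z))$. Thus $\lambda(0,x)\asymp d_E(z)$. Since $\p_x=h_*^{-2}\p_z$, (a) follows from (A3). Part (b) is clear where $\lambda(0,x)\le\ell$. Elsewhere, $\omega_\lambda/\omega(\ell)\le m_\lambda/m(\ell)\le d_F/m(\ell)$.

A porous set has no density point, so $E$ and $F$ are null. Hence $\int_JH_0^{-2}dx=|I|$, where $I=X_0(J)$. If $|I|\le1$, porosity gives a subinterval of length $c|I|$ on which $d_E\ge c|I|$, so that $|J|\ge c\,m(|I|)$. If $|I|\ge1$, periodicity gives $|J|\ge c|I|$. In both cases (A2) yields
\[
|J|\ge c\,m(\ell)\min\big\{|I|/\ell,\ (|I|/\ell)^{2p+1}\big\},
\]
which is (c).

For (d), we may assume $x_0\in F$. Choose $z_1$ with $|z_1-X_0(x_0)|\le\ell$ and $d_E(z_1)\ge c\ell$. Between these two points $h_*\le C\omega(\ell)$, so $x_1=X_0^{-1}(z_1)$ has the required properties.
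\end{proof}

By \emph{rescaling at $(\ell,x_0)$} we mean the change of variables
\[
(\tau,x,H)\longmapsto\Big(\frac{\tau}{T(\ell)},\ \frac{x-x_0}{m(\ell)},\ \frac{H}{\omega(\ell)}\Big).
\]
By \eqref{scales}, it preserves the equation $\mathcal N(H)=0$. For $Q=(\tau_0,x_0)\in\Pi$ and $\ell=\lambda(Q)$, we define the box
\[
B_s(Q):=\{|\tau-\tau_0|<sT(\ell),\ |x-x_0|<s\,m(\ell)\}.
\]
Porosity allows us to join each point to the line $\tau=0$ without changing scale.

\begin{lemma}[Estimates on $\lambda$]\label{lem:geom}
Let $Q=(\tau_0,x_0)\in\Pi$ and $\ell=\lambda(Q)$.
\begin{itemize}
\item[(a)] We have $\lambda\asymp\ell$ on $B_{1/2}(Q)\cap\{\tau\ge0\}$.
\item[(b)] Let $\tau_1\ge1$ and $\tau_0\le\tau_1$. Rescale at $(\ell,x_0)$, so that $Q$ becomes $(s_0,0)$ with $s_0\le\tau_1$. There is an affine function $\xi$, with $\xi(s_0)=0$ and $|\xi'|\le C$, such that $\lambda\asymp\ell$ on the parallelogram
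\[
G_Q:=\{0\le\tau\le\tau_1+1,\ |x-\xi(\tau)|\le\kappa\}.
\]
Here $\kappa>0$ and the other constants may depend on $\tau_1$, but not on $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
The upper bounds are trivial if $\ell=1$. If $\ell<1$, they hold because $\tau\le CT(\ell)$ and $d_F\le Cm(\ell)$ on both sets, in the original variables.

For the lower bounds, note that $m(\ell)=\min(d_F(x_0),1)$ or $T(\ell)=\min(\tau_0,1)$. In the first case, $d_F\ge m(\ell)/2$ whenever $|x-x_0|\le m(\ell)/2$. This gives (a), and also (b) with $\xi=0$.

Otherwise $\tau\ge T(\ell)/2$ on $B_{1/2}(Q)$, which gives (a). Moreover $s_0\ge1$ and $d_F(x_0)<m(\ell)$. Let the graph of $\xi$ join $Q$ to $(0,x_1)$, where $x_1$ is given by Lemma \ref{lem:data}(d). If $\kappa$ is small, then $d_F\ge c\,m(\ell)$ on the part of $G_Q$ where the rescaled time is at most $\kappa$. On the remaining part, $T_\lambda\ge\kappa T(\ell)$.
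\end{proof}

\subsection{Existence and asymptotic behaviour}

In terms of $v=H^{-2}$, equation \eqref{inv} is the elliptic equation
\begin{equation}\label{ell}
\p_\tau^2v+\p_x\big(\tfrac12v^{-3/2}\p_xv\big)=0.
\end{equation}
We treat it as a boundary value problem in space-time, as is done for the planning problem in mean field games (see \cite{CMP} and the references there). From \cite[Chapters 6 and 8]{GT} we use the De Giorgi--Nash and Schauder estimates, in the interior and at a flat boundary, and the Harnack inequality.

The main difficulty is to bound $v$ from above, since $H_0^{-2}$ is unbounded. This is the purpose of the next lemma, proved in Appendix \ref{app:A}.

\begin{lemma}\label{lem:doubling}
Let $S\ge1$, and let $v$ be a smooth positive solution of \eqref{ell} on $[0,S]\times\R$, periodic in $x$. Suppose that $v(S,\cdot)\le A$, that the mean of $v(\tau,\cdot)$ is at most $A$ for each $\tau$, and that
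\[
\int_Jv(0,x)\,dx\le A(|J|+|J|^\alpha)\quad\text{for every interval }J.
\]
Then $v\le C(A,\alpha)$ on $[1,S]\times\R$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:H}]
\emph{Step 1: approximation.} Take a smooth function $\vartheta$ on $[0,\infty)$ with $s\le\vartheta(s)\le s+1$, equal to $1$ near $0$ and to $s$ for $s\ge2$. The function $H_0^n:=\vartheta(nH_0)/n$ is smooth and positive, and $H_0\le H_0^n\le H_0+1/n$. It equals $H_0$ where $H_0\ge2/n$.

Let $H^n$ be a smooth positive solution of $\mathcal N(H^n)=0$ on $[0,n]\times\R$ with
\[
H^n(0,\cdot)=H_0^n,\qquad H^n(n,\cdot)=\sqrt M.
\]
To obtain it, truncate the coefficient in \eqref{ell} outside the range of the boundary values. The Schauder fixed point theorem and the De Giorgi--Nash estimate give a solution, and the maximum principle shows that the truncation is inactive. In particular $H^n\le C$. The integral $\int_0^M(H^n)^{-2}dx$ is affine in $\tau$, so it is at most $1$.

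\smallskip
\emph{Step 2: upper bound.} Suppose that $d_F(x_0)\le m(\ell)$ and $n\ge1/\omega(\ell)$, and rescale at $(\ell,x_0)$. By Lemma \ref{lem:data}(b), $H^n(0,x)\le A\langle x\rangle$, where $\langle x\rangle=\sqrt{1+x^2}$ and $A\ge1$ is a fixed constant. For $0\le\tau<s$, let $\overline H_s=\frac12(s-\tau)^{-2/3}\langle x\rangle$. Then
\[
\mathcal N(\overline H_s)=(s-\tau)^{-2/3}\Big(\frac{16}{9}\langle x\rangle^{-2}-\frac12\langle x\rangle^{-3}\Big)>0 .
\]
For small $s$ we have $\overline H_s>H^n$. Now increase $s$. As long as $s<s_A:=(2A)^{-3/2}$, a first contact can occur only at an interior point. There we would have $0=\mathcal N(H^n)\ge\mathcal N(\overline H_s)>0$, which is absurd. Thus $H^n\le\overline H_{s_A}$, and $H^n(\tau,0)\le2A$ for $\tau\le s_A/2$.

Given $Q=(\tau_0,x_0)\in\Pi$, apply this with $\ell=K\lambda(Q)$, where $K^2=2/s_A$. If $\ell\le1$, then $\tau_0\le T(\lambda(Q))\le K^{-2}T(\ell)$. Hence $H^n(Q)\le C\omega_\lambda(Q)$ for large $n$. If $K\lambda(Q)>1$, the same bound follows from $H^n\le C$.

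\smallskip
\emph{Step 3: lower bound.} Rescale at $(\ell,0)$. By Step 1 and Lemma \ref{lem:data}(c), Lemma \ref{lem:doubling} applies with $A$ independent of $\ell$ and $n$. In the original variables it gives
\begin{equation}\label{lower}
H^n(\tau,x)\ge c\,\omega(\ell)\qquad\text{for }\tau\ge T(\ell),\quad 0<\ell\le1 .
\end{equation}
This is the desired bound at the points where $\tau\ge T_\lambda$.

Now let $Q=(\tau_0,x_0)$ satisfy $\tau_0<T(\ell)$, with $\ell=\lambda(Q)$. Then $d_F(x_0)\ge m(\ell)$. Rescale at $(\ell,x_0)$. By Lemma \ref{lem:data}(a) and \eqref{lower}, we have $H^n>c_1$ on the top and bottom of the rectangle $[0,1]\times[-\frac12,\frac12]$, for a fixed $c_1\in(0,\frac12]$. For $0<s\le c_1$, the function
\[
\underline H_s=\frac{s\,(1-4x^2)}{\sqrt{1+\tau(1-\tau)}}
\]
is smaller than $H^n$ on the boundary of the rectangle. Inside, it satisfies $\mathcal N(\underline H_s)\le-2s^{-2}+8s<0$. Increasing $s$ from $0$ and excluding a first contact as in Step 2, we obtain $H^n\ge\underline H_{c_1}$. Hence $H^n(Q)\ge c\,\omega_\lambda(Q)$ in all cases.

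\smallskip
\emph{Step 4: passage to the limit.} Fix $Q=(\tau_0,x_0)\in\Pi$ and rescale at $(\lambda(Q),x_0)$. By Lemma \ref{lem:geom}(a), for large $n$ we have $H^n\asymp1$ on $B_{1/2}(Q)\cap\{\tau\ge0\}$. If this box meets the line $\tau=0$, the boundary values are bounded in every $C^j$ by Lemma \ref{lem:data}(a). The De Giorgi--Nash and Schauder estimates for \eqref{ell} then bound all derivatives on $B_{1/4}(Q)\cap\{\tau\ge0\}$, uniformly in $Q$. A subsequence converges in $C^\infty_{\rm loc}(\Pi)$ to a solution $H$ of \eqref{inv}, which satisfies \eqref{Hest} without the exponential factor.

\smallskip
\emph{Step 5: decay.} Let $v=H^{-2}$. The integral $\int_0^Mv\,dx$ is affine in $\tau$ and bounded for $\tau\ge1$, hence constant. Since $v\le CH_0^{-2}$, dominated convergence as $\tau\to0$ shows that it equals $1$. Set $\mathcal J(\tau)=\int_0^M(v-1/M)^2dx$. For $\tau\ge1$, equation \eqref{ell} and the Poincar\'e inequality give
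\[
\mathcal J''\ge\int_0^Mv^{-3/2}(\p_xv)^2dx\ge c\,\mathcal J .
\]
As $\mathcal J$ is bounded, it decays exponentially. Finally, \eqref{ell} is a linear equation for $v-1/M$, whose coefficients are bounded in every $C^j$ for $\tau\ge1$. Interior estimates transfer the decay to all derivatives, with a common rate $2\mu$.
\end{proof}

\subsection{The linearised operator}

The linearisation of $\mathcal N$ at $H$ is
\[
\mathcal L\varphi:=-\p_\tau^2(a\varphi)-\p_x^2\varphi,\qquad a:=2H^{-3}.
\]
To control relative perturbations, we need a strict supersolution comparable to $H$. We start from a scaling symmetry, in the manner of B\'enilan and Crandall \cite{BC}. For every $s>0$, the function $s^{2/3}H(s\tau,x)$ solves $\mathcal N=0$. Differentiating at $s=1$ gives
\[
\mathcal LZ=0,\qquad Z:=\tfrac23H+\tau\,\p_\tau H .
\]

\begin{lemma}\label{lem:Z}
We have $Z\asymp\omega_\lambda$, and $|\p_\tau^i\p_x^jZ|\le C_{ij}\,\omega_\lambda T_\lambda^{-i}m_\lambda^{-j}e^{-\mu\tau}$ for $i+j\ge1$.
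\end{lemma}

\begin{proof}
Since $\tau e^{-\mu\tau}\le CT_\lambda$, the upper bounds on $|Z|$ and its derivatives follow from \eqref{Hest}. The same estimate gives $c_0>0$ and $\tau_1\ge1$ such that
\begin{equation}\label{Zeasy}
Z\ge H/2\qquad\text{if }\tau\le c_0T_\lambda\ \text{ or }\ \tau\ge\tau_1 .
\end{equation}

We first show that $Z\ge0$. For a smooth convex function $f$,
\[
-\mathcal Lf(Z)=f''(Z)\big(a(\p_\tau Z)^2+(\p_xZ)^2\big)+\big(f(Z)-Zf'(Z)\big)\p_\tau^2a .
\]
Take $f(s)=\frac12(\sqrt{s^2+\nu^2}-s)$ and let $\nu\to0$. This gives Kato's inequality $\p_\tau^2(aZ_-)+\p_x^2Z_-\ge0$ in the sense of distributions, where $Z_-=\max(-Z,0)$. Thus $\mathcal I(\tau):=\int_0^MaZ_-\,dx$ is convex on $(0,\infty)$. By \eqref{Zeasy}, it vanishes for $\tau\ge\tau_1$, and
\[
0\le\mathcal I(\tau)\le C\int_{\{x\in[0,M]\,:\ c_0T_\lambda(0,x)<\tau\}}H_0^{-2}\,dx\longrightarrow0\qquad\text{as }\tau\to0 .
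\]
Hence $\mathcal I\equiv0$.

Now let $Q=(\tau_0,x_0)$ with $\tau_0\le\tau_1$, and rescale at $(\lambda(Q),x_0)$. On $G_Q$, the function $Z/\omega_\lambda(Q)$ is a nonnegative solution of a uniformly elliptic equation whose coefficients are bounded in $C^1$. By \eqref{Zeasy}, it is bounded below on a strip $G_Q\cap\{\tau\le c\}$. A bounded number of applications of the Harnack inequality along the graph of $\xi$ gives $Z(Q)\ge c\,\omega_\lambda(Q)$.
\end{proof}

\begin{lemma}\label{lem:phi}
There is $\varphi\in C^3(\Pi)$, $M$-periodic in $x$, such that for $\tau>0$
\[
\varphi\asymp\omega_\lambda,\qquad \mathcal L\varphi\ge c\,\omega_\lambda m_\lambda^{-2}e^{-\mu\tau},\qquad
|\p_\tau^i\p_x^j\varphi|\le C\omega_\lambda T_\lambda^{-i}m_\lambda^{-j}e^{-\mu\tau}\quad(1\le i+j\le3).
\]
\end{lemma}

\begin{proof}
Since $\mathcal LZ=0$, the operator
\[
\mathcal M\chi:=-\mathcal L(Z\chi)=aZ\,\p_\tau^2\chi+Z\,\p_x^2\chi+2\p_\tau(aZ)\,\p_\tau\chi+2\p_xZ\,\p_x\chi
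\]
has no term of order zero. By \eqref{scales}, \eqref{Hest} and Lemma \ref{lem:Z}, we can fix $\tau_1\ge1$ such that
\begin{equation}\label{Mexp}
\mathcal Me^{-\mu\tau}\ge ce^{-\mu\tau}\quad\text{for }\tau\ge\tau_1,\qquad
|\mathcal Me^{-\mu\tau}|\le C\omega_\lambda m_\lambda^{-2}\quad\text{for }\tau\le\tau_1 .
\end{equation}

Let $Q=(\tau_0,x_0)$ with $0<\tau_0\le\tau_1$, and let $\ell=\lambda(Q)$. In the rescaled variables of Lemma \ref{lem:geom}(b), set
\[
\psi=1-\frac{\tau}{\tau_1+1}-\frac{(x-\xi(\tau))^2}{\kappa^2},\qquad b_Q=\max(\psi,0)^N\qquad(\tau\ge0).
\]
The function $b_Q$ is supported in $G_Q$. There, $m(\ell)^2\omega(\ell)^{-1}\mathcal M$ is uniformly elliptic with bounded coefficients. The derivative of $\psi$ in the direction $(1,\xi')$ is $-1/(\tau_1+1)$, so $|\nabla\psi|\ge c$. Where $\psi>0$, it follows that
\[
m(\ell)^2\omega(\ell)^{-1}\mathcal Mb_Q\ge N\psi^{N-2}\big(c(N-1)-C\big).
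\]
Fix $N\ge5$ so large that the last bracket is positive. Then $\mathcal Mb_Q\ge0$ everywhere. Since $\psi(Q)\ge1/(\tau_1+1)$, we also have $\mathcal Mb_Q\ge c\,\omega_\lambda m_\lambda^{-2}$ on $B_s(Q)\cap\{\tau>0\}$, with $s>0$ independent of $Q$.

Choose a maximal family of points $Q_i$ in $\{0<\tau\le\tau_1\}$, invariant under $x\mapsto x+M$, whose boxes $B_{s'}(Q_i)$ are disjoint. If $s'$ is small, Lemma \ref{lem:geom}(a) shows that the boxes $B_s(Q_i)$ cover this strip. If $G_{Q_i}$ meets $B_{1/2}(Q)$, then $\lambda(Q_i)\asymp\lambda(Q)$ and $Q_i\in B_C(Q)$. Comparing areas, we see that the number of such $i$ is bounded independently of $Q\in\Pi$.

Thus $b=\sum_ib_{Q_i}$ satisfies $|\p_\tau^i\p_x^jb|\le CT_\lambda^{-i}m_\lambda^{-j}$ for $i+j\le3$, and vanishes for $\tau\ge\tau_1+1$. Moreover $\mathcal Mb\ge0$ everywhere, and $\mathcal Mb\ge c\,\omega_\lambda m_\lambda^{-2}$ for $\tau\le\tau_1$. By \eqref{Mexp}, the function
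\[
\varphi=Z\,\big(C_1-e^{-\mu\tau}-C_2b\big)
\]
has the required properties if $C_2$, and then $C_1$, are large enough.
\end{proof}

\section{Existence for the forward--backward system}\label{sec:viscous}

\subsection{Reformulation of the equations and barriers}

Set $g(q)=(q-1)(4q-3)$ and
\[
\mathcal P[h,\sigma]:=-2\eps\,\p_\tau\sigma-2\eps^2h^4\p_x^2\sigma+g(\sigma/h).
\]
This expression contains no derivative of $h$. If $(h,\sigma)$ satisfies the first equation of \eqref{fb}, then $\eps\p_\tau(h^{-2})=h^{-3}-\sigma h^{-4}$. Differentiating once more gives
\begin{equation}\label{identity}
\mathcal P[h,\sigma]=2\eps^2h^4\big(\p_\tau^2(h^{-2})-\p_x^2\sigma\big).
\end{equation}
So \eqref{fb} is equivalent to
\begin{equation}\label{sys}
2\eps\,\p_\tau h=\frac\sigma h-1,\qquad \mathcal P[h,\sigma]=0 .
\end{equation}
The second equation is the active potential equation of \cite{CDNP}, written in mass coordinates. It is parabolic in the direction of decreasing $\tau$, while the first equation will be solved in the direction of increasing $\tau$. Since $g'(1)=1$, the coupling is monotone when $\sigma/h$ is close to $1$. The next lemma makes this precise.

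\begin{lemma}\label{lem:barriers}
For $\eps$ small enough, there are $C^2$ functions $h^\pm,\sigma^\pm$ on $\{\tau>0\}$, all of the form $H(1+O(\eps))$, such that
\[
h^-<H<h^+,\qquad \sigma^-<H+\eps\p_\tau(H^2)<\sigma^+,\qquad 2\eps\,\p_\tau h^\pm=\frac{\sigma^\pm}{h^\pm}-1,
\]
and
\begin{equation}\label{strict}
\mathcal P[h,\sigma^-]<0<\mathcal P[h,\sigma^+]\qquad\text{whenever }h^-\le h\le h^+ .
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta=K\eps$, with $K$ to be fixed, and define
\[
h^\pm=H\pm\delta\varphi,\qquad \sigma^\pm=h^\pm+\eps\,\p_\tau\big((h^\pm)^2\big).
\]
As long as $\delta$ is small, the constants below do not depend on $K$. Since $\omega_\lambda\le T_\lambda$, estimate \eqref{Hest} and Lemma \ref{lem:phi} give $\eps\p_\tau(H^2)=O(\eps H)$ and
\[
\sigma^\pm=H+\eps\p_\tau(H^2)\pm\delta\varphi\,(1+O(\eps)).
\]
It remains to prove \eqref{strict}.

Put $\Gamma=\omega_\lambda m_\lambda^{-2}e^{-\mu\tau}=\omega_\lambda^{-2}T_\lambda^{-2}e^{-\mu\tau}$. Taylor's formula gives
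\[
\mathcal N(h^\pm)=\pm\delta\,\mathcal L\varphi+\delta^2\,\p_\tau^2\big(\varphi^2H^{-4}f(\pm\delta\varphi/H)\big),
\]
with $f$ smooth near $0$. The last term is $O(\delta^2\Gamma)$. We also have
\[
\big|\eps\,\p_\tau\p_x^2\big((h^\pm)^2\big)\big|\le C\eps\,\frac{\omega_\lambda}{T_\lambda}\,\Gamma\le C\eps\,\Gamma .
\]
Consequently
\[
\pm\Big(\p_\tau^2\big((h^\pm)^{-2}\big)-\p_x^2\sigma^\pm\Big)\ge(c\delta-C\delta^2-C\eps)\,\Gamma>0,
\]
if we fix $K$ large and then take $\eps$ small. By \eqref{identity}, $\pm\mathcal P[h^\pm,\sigma^\pm]>0$.

Now fix a point $(\tau,x)$ and regard $h\in[h^-,h^+]$ as a real variable. With $q=\sigma^\pm/h=1+O(\eps)$, we find
\[
h\,\frac{\p}{\p h}\mathcal P[h,\sigma^\pm]=-8\eps^2h^4\p_x^2\sigma^\pm-qg'(q)=-1+O(\eps)<0 .
\]
Here we used $h^4|\p_x^2\sigma^\pm|\le C\omega_\lambda^5m_\lambda^{-2}\le C$. Therefore $\mathcal P[h,\sigma^+]\ge\mathcal P[h^+,\sigma^+]>0$ and $\mathcal P[h,\sigma^-]\le\mathcal P[h^-,\sigma^-]<0$.
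\end{proof}

We fix $\eps_0$ so that this lemma holds for $\eps\le\eps_0$, with the four relative errors $O(\eps)$ at most $1/4$.

\subsection{Construction of approximate solutions}

\begin{proposition}\label{prop:slab}
For $n\ge2$, system \eqref{sys} has a smooth solution $(h_n,\sigma_n)$ on $S_n=[1/n,n]\times(\R/M\mathbb Z)$ such that $h^-\le h_n\le h^+$, $\sigma^-\le\sigma_n\le\sigma^+$, and
\begin{equation}\label{bc}
h_n=H\ \text{ at }\tau=1/n,\qquad \sigma_n=H+\eps\p_\tau(H^2)\ \text{ at }\tau=n .
\end{equation}
\end{proposition}

\begin{proof}
Consider the closed convex set $\mathcal K=\{\sigma\in C^{1/8}(S_n):\sigma^-\le\sigma\le\sigma^+\}$. Given $\sigma\in\mathcal K$, let $h$ solve the first equation of \eqref{sys} with the first condition of \eqref{bc}. Comparison for ordinary differential equations gives $h^-\le h\le h^+$ on $S_n$, and Gronwall's lemma gives $h\in C^{1/8}(S_n)$.

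Fix $\Lambda=\Lambda(n)>0$ so that $s\mapsto\Lambda s-g(s/h)$ is increasing on $[\sigma^-,\sigma^+]$ for all such $h$. Let $\tilde\sigma$ be the classical solution of
\begin{equation}\label{linear}
-2\eps\,\p_\tau\tilde\sigma-2\eps^2h^4\p_x^2\tilde\sigma+\Lambda\tilde\sigma=\Lambda\sigma-g(\sigma/h)
\end{equation}
with the second condition of \eqref{bc}. By \eqref{strict},
\[
-2\eps\,\p_\tau\sigma^+-2\eps^2h^4\p_x^2\sigma^++\Lambda\sigma^+>\Lambda\sigma^+-g(\sigma^+/h)\ge\Lambda\sigma-g(\sigma/h).
\]
The reverse inequalities hold for $\sigma^-$. The maximum principle gives $\tilde\sigma\in\mathcal K$.

The right-hand side of \eqref{linear} is bounded, and $h$ is bounded above and below, uniformly for $\sigma\in\mathcal K$. Multiplying \eqref{linear} by $\p_x^2\tilde\sigma$ and integrating, we bound $\p_x\tilde\sigma$ in $L^\infty_\tau L^2_x$ and $\p_x^2\tilde\sigma$ in $L^2_{\tau,x}$. The equation then bounds $\p_\tau\tilde\sigma$ in $L^2_{\tau,x}$. In one space dimension, these estimates bound $\tilde\sigma$ in $C^{1/4}(S_n)$. The image of the map $\sigma\mapsto\tilde\sigma$ is therefore precompact in $\mathcal K$.

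If $\sigma_k\to\sigma$ in $\mathcal K$, the corresponding functions $h_k$ converge uniformly to $h$. The maximum principle applied to $\tilde\sigma_k-\tilde\sigma$ gives uniform convergence, and interpolation gives convergence in $C^{1/8}$. So the map is continuous, and Schauder's theorem provides a fixed point. It solves \eqref{sys}. Smoothness follows by differentiating the two equations alternately in $x$ and using the parabolic Schauder estimates.
\end{proof}

\subsection{Higher order estimates}

The derivatives of $H_0$ are unbounded near $F$, and the first equation of \eqref{sys} does not regularise in $x$. We now show that its damping still removes these singularities for every $\tau>0$. This is the only place where we use the limit in \eqref{scales}.

We need the following gradient estimate, which goes back to Kruzhkov \cite{Kr}. A proof is given in Appendix \ref{app:B}.

\begin{lemma}\label{lem:kruzhkov}
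Let $y$ be a smooth solution of $\p_ty=a_2\p_x^2y+a_1\p_xy+f$ on $[0,1]\times[-1,1]$. Suppose that $1/A\le a_2\le A$ and $|a_1|,|f|,|y|\le A$. Then $|\p_xy(1,0)|\le C(A)$.
\end{lemma}

\begin{proposition}\label{prop:high}
For every $j\ge0$ there is $C_j$, depending on $\eps$ but not on $n$, such that
\begin{equation}\label{high}
|\p_x^jh_n|+|\p_x^j\sigma_n|\le C_j\,\omega_\lambda^{1-5j/2}\qquad\text{for }1/n\le\tau\le n-j .
\end{equation}
\end{proposition}

\begin{proof}
We drop the index $n$ and argue by induction. The case $j=0$ follows from Proposition \ref{prop:slab}. Assume \eqref{high} up to order $j$, and set $k=5(j+1)/2$.

\smallskip
\emph{Estimate for $\sigma$.} Let $Q=(\tau_0,x_0)$ with $1/n\le\tau_0\le n-j-1$, and let $\Omega=\omega_\lambda(Q)\le1$. By \eqref{scales} and Lemma \ref{lem:geom}(a), we have $\omega_\lambda\asymp\Omega$ on the rectangle
\[
\tau_0\le\tau\le\tau_0+\tfrac12\Omega,\qquad |x-x_0|\le\tfrac12\Omega^{5/2}.
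\]
Divide $h$, $\sigma$ and $\tau-\tau_0$ by $\Omega$, and $x-x_0$ by $\Omega^{5/2}$. This preserves \eqref{sys} and gives a rectangle of fixed size. On it, $h\asymp1$ and the $x$-derivatives of $h$ and $\sigma$ up to order $j$ are bounded. The function $y=\p_x^j\sigma$ solves
\[
-\p_\tau y=\eps h^4\p_x^2y+j\eps\,\p_x(h^4)\,\p_xy+f,
\]
where $f$ involves only derivatives of order at most $j$. The first order term is absent when $j=0$. Thus Lemma \ref{lem:kruzhkov} applies after a fixed affine change of variables that reverses $\tau$. Scaling back, we obtain $|\p_x^{j+1}\sigma(Q)|\le C\Omega^{1-k}$.

\smallskip
\emph{Estimate for $h$.} Differentiate the first equation of \eqref{sys} $j+1$ times, and let $y=\p_x^{j+1}h$. The induction hypothesis and the bound just proved give
\begin{equation}\label{ode}
\Big|2\eps\,\p_\tau y+\frac{\sigma}{h^2}\,y\Big|\le C\omega_\lambda^{-k},\qquad\text{where}\quad \frac\sigma{h^2}\ge\frac{c_*}{\omega_\lambda}
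\end{equation}
for a constant $c_*>0$. At $\tau=1/n$, \eqref{bc}, \eqref{Hest} and \eqref{scales} give $|y|\le C\omega_\lambda m_\lambda^{-j-1}\le C\omega_\lambda^{1-k}$.

Fix $x$. On the interval of times where $\lambda$ varies, we have $T_\lambda=\tau$ and $\omega_\lambda=\tau^2/\lambda^2$. Hence $\omega_\lambda$ is locally Lipschitz in $\tau>0$, with $0\le\p_\tau\omega_\lambda\le2\omega_\lambda/T_\lambda$ almost everywhere. By the limit in \eqref{scales}, there is $\omega_*\in(0,1)$ such that
\[
4\eps k\,\frac{\omega_\lambda}{T_\lambda}\le\frac{c_*}2\qquad\text{whenever }\omega_\lambda\le\omega_* .
\]
The function $Y=\min(\omega_\lambda,\omega_*)^{1-k}$ therefore satisfies, for almost every $\tau$,
\[
2\eps\,\p_\tau Y+\frac\sigma{h^2}\,Y\ge\frac{c_*}{2\omega_\lambda}\,Y\ge\frac{c_*}2\,\omega_\lambda^{-k}.
\]
Comparison with \eqref{ode} gives $|y|\le CY\le C\omega_*^{1-k}\omega_\lambda^{1-k}$, which closes the induction.
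\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fb}]
On $\{\tau\ge\tau_0\}$ the weight $\omega_\lambda$ is bounded below, including at the points with $x\in F$. System \eqref{sys} expresses $\tau$-derivatives in terms of $x$-derivatives. By Proposition \ref{prop:high}, a subsequence of $(h_n,\sigma_n)$ therefore converges in $C^\infty_{\rm loc}((0,\infty)\times\R)$. The limit solves \eqref{fb}, and its derivatives are bounded on each set $\{\tau\ge\tau_0\}$.

The limit lies between the barriers, which gives the first estimate in \eqref{rel}. Next, $\sigma_n/h_n=1+O(\eps)$ implies $|\p_\tau h_n|\le C$, and \eqref{Hest} implies $|\p_\tau H|\le C$. With \eqref{bc}, this gives $|h_n(\tau,x)-H_0(x)|\le C\tau$ for $x\notin F$, and then for all $x$ by continuity. The second estimate in \eqref{rel} follows.
\end{proof}

\section{Pinch-off for the original system}\label{sec:original}

\subsection{Return to Eulerian coordinates}

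Let $(h,\sigma)$ be given by Theorem \ref{thm:fb}, and let $v=h^{-2}$. We have $v\le CH_0^{-2}$. By \eqref{rel} and dominated convergence,
\begin{equation}\label{L1}
v(\tau,\cdot)\to H_0^{-2}\quad\text{in }L^1(0,M)\qquad\text{as }\tau\to0 .
\end{equation}
The integral $\int_0^Mv\,dx$ is affine in $\tau$ by \eqref{fb}, and it is bounded. Hence it is identically $1$.

Define the position of the particle $x$ by
\[
\p_xX=v,\qquad \int_0^M\big(X(\tau,x)-X_0(x)\big)\,dx=0,
\]
and set $u=-\p_\tau X$. Then $X(\tau,x+M)=X(\tau,x)+1$, and $u$ is $M$-periodic with mean zero. By \eqref{fb}, the function $\p_\tau^2X-\p_x\sigma$ does not depend on $x$. It has mean zero, so it vanishes. Also $\eps h^4\p_xu=\eps\p_\tau(h^2)=\sigma-h$.

Thus \eqref{lag} holds with $t=-\tau$. For each $\tau>0$, the map $X(\tau,\cdot)$ is a smooth diffeomorphism of $\R$. The change of variable $z=X(\tau,x)$ gives a smooth $1$-periodic solution of \eqref{jet} on $(-\infty,0)\times\R$, with positive radius.

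\subsection{Concluding the proofs of Theorem \ref{thm:main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{L1} and the normalisation of $X$, we have $X(\tau,\cdot)\to X_0$ uniformly as $\tau\to0$. The radius at the point $z=X(\tau,x)$ is $h(\tau,x)$, and
\[
|h(\tau,x)-h_*(z)|\le C\tau+\big|h_*(X_0(x))-h_*(X(\tau,x))\big| .
\]
Since $h_*$ is uniformly continuous, the first assertion follows.

Let $\tau=T(\ell)\le1$. Then $\lambda(\tau,x)\ge\ell$, with equality on $F$. Since $h\asymp\omega_\lambda$, this proves the second assertion.

For the third assertion, we use the energy identity for \eqref{lag},
\[
\frac{d}{dt}\int_0^M\Big(\frac{u^2}2+\frac2h\Big)dx=-\eps\int_0^Mh^4(\p_xu)^2dx .
\]
For $\tau\ge1$ we have $h\asymp1$, and $h,\sigma,u$ are bounded together with all their derivatives. In particular the energy is bounded, so $\p_xu\in L^2((1,\infty)\times(0,M))$. Since $u$ has mean zero, its $L^2$ norm on $(\tau,\tau+1)\times(0,M)$ tends to $0$ as $\tau\to\infty$. By interpolation, $u$ and all its derivatives tend to $0$ uniformly.

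The same is then true of $\p_xh=\p_tu-\eps\p_x(h^4\p_xu)$. Finally, $\int_0^Mh^{-2}dx=1$ forces $h\to\sqrt M$. Since $\p_z=h^2\p_x$, the convergence also holds in $C^k$ in the variable $z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume $\varrho(1)=1$. Define $\ell(s)=s/\sqrt{\varrho(s)}$ and $\omega(\ell(s))=\varrho(s)$, so that $T(\ell(s))=s$. The logarithmic derivative $\gamma=s\varrho'/\varrho$ lies in $[1,\beta]$ almost everywhere. Hence $\ell$ is an increasing bijection of $(0,1]$, and
\[
\frac{\ell\,\omega'(\ell)}{\omega(\ell)}=\frac{2\gamma}{2-\gamma}\in\Big[2,\frac{2\beta}{2-\beta}\Big],\qquad
\frac{\omega(\ell)}{\ell^2}=\Big(\frac{\varrho(s)}s\Big)^2\longrightarrow0\quad\text{as }\ell\to0 .
\]
So (A2) holds. Choose $h_*$ satisfying (A3), and set $A=R/\sqrt M$.

For $L\ge\eps\sqrt A/\eps_0$, let $(h,u)$ be the solution given by Theorem \ref{thm:main} with the viscosity $\eps\sqrt A/L$. Then
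\[
\Big(A\,h,\ A^{-1/2}u\Big)\Big(\frac{t}{L\sqrt A},\frac zL\Big)
\]
is an $L$-periodic solution of \eqref{jet} with viscosity $\eps$. Its final radius is $Ah_*(z/L)$. Its minimum radius is comparable to $\varrho(|t|/(L\sqrt A))$, and hence to $\varrho(|t|)$, as $t\to0$. It converges to $(R,0)$ in $C^\infty$ as $t\to-\infty$. We take as initial data its value at the time $-t_*$, with $t_*$ large.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:doubling}}\label{app:A}

We apply Kruzhkov's doubling of variables \cite{Kr} to the primitive of $v$. Let $M'$ be the period of $v$, and set
\[
D(\tau,x,y)=\frac12\int_{x-y}^{x+y}v(\tau,x')\,dx',\qquad 0\le y\le M'/2 .
\]
Let $\theta=(1-\alpha)/2\in(0,\frac12)$, and choose $k>0$ with $4k^2<\alpha A^{-3/2}$. Define $r(\tau)$ by
\[
k\tau=\int_0^{r}(1+s^{-2\theta})^{3/4}ds .
\]
Then $r(0)=0$, $r'=k(1+r^{-2\theta})^{-3/4}$ and $r''\ge0$. We compare $D$ with
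\[
Y(\tau,y)=Ay\,(1+\Sigma^{-\theta}),\qquad \Sigma=r(\tau)^2+y^2 .
\]
For $\tau,y>0$, a direct computation gives $A\le\p_yY\le A(1+r^{-2\theta})$ and
\begin{align*}
\p_y^2Y&=-2A\theta y\,\Sigma^{-\theta-2}(3r^2+\alpha y^2)\le-2A\theta\alpha\,y\,\Sigma^{-\theta-1},\\
\p_\tau^2Y&=2A\theta y\,\Sigma^{-\theta-1}\Big[\Big(\frac{2(\theta+1)r^2}{\Sigma}-1\Big)(r')^2-rr''\Big]\le4A\theta\,y\,\Sigma^{-\theta-1}(r')^2 .
\end{align*}
Therefore
\begin{equation}\label{Ysuper}
\p_\tau^2Y+\tfrac12(\p_yY)^{-3/2}\p_y^2Y\le\frac{A\theta\,y\,\Sigma^{-\theta-1}}{(1+r^{-2\theta})^{3/2}}\,\big(4k^2-\alpha A^{-3/2}\big)<0 .
\end{equation}
The function $Y$ extends continuously to $\tau,y\ge0$, with $Y\ge Ay$ and $Y(0,y)=A(y+y^\alpha)$. By the hypotheses, $D\le Y$ when $\tau\in\{0,S\}$ or $y\in\{0,M'/2\}$.

Suppose that $D-Y$ has a positive maximum. It is attained at an interior point. There, the first order conditions in $x$ and $y$ give
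\[
v(\tau,x+y)=v(\tau,x-y)=\p_yY.
\]
Integrating \eqref{ell} over $[x-y,x+y]$, we obtain at this point
\[
\p_\tau^2D+\tfrac12(\p_yY)^{-3/2}\p_y^2D=0 .
\]
But $\p_\tau^2D\le\p_\tau^2Y$ and $\p_y^2D\le\p_y^2Y$ at a maximum, which contradicts \eqref{Ysuper}. Hence $D\le Y$. Dividing by $y$ and letting $y\to0$, we get $v\le A(1+r(1)^{-2\theta})$ for $\tau\ge1$. \qed

\section{Proof of Lemma \ref{lem:kruzhkov}}\label{app:B}

Let $\zeta(s)=1-e^{-2A^2s}$, so that $\zeta''/A+A\zeta'=-A\zeta'$. For $\Lambda>0$, consider on $[0,1]\times[-1,1]^2$ the function
\[
\Psi(t,x,x')=y(t,x)-y(t,x')-\Lambda\zeta(|x-x'|)-2A\,(x^2+x'^2+1-t).
\]
Suppose that its maximum is positive. At a maximum point we then have $t>0$, $|x|,|x'|<1$ and $x\ne x'$. The first and second order conditions give
\begin{gather*}
\p_ty(t,x)-\p_ty(t,x')\ge-2A,\qquad |\p_xy(t,x)|,\ |\p_xy(t,x')|\le\Lambda\zeta'+4A,\\
\p_x^2y(t,x)\le\Lambda\zeta''+4A,\qquad -\p_x^2y(t,x')\le\Lambda\zeta''+4A,
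\end{gather*}
where $\zeta'$ and $\zeta''$ are evaluated at $|x-x'|\le2$. Subtracting the equations at the two points, we obtain
\[
-2A\le2\Lambda\big(\zeta''/A+A\zeta'\big)+C(A)\le-2\Lambda A\,\zeta'(2)+C(A).
\]
This is false for $\Lambda=\Lambda(A)$ large, so $\Psi\le0$ for that choice. Taking $t=1$ and one of the two points equal to $0$ gives
\[
|y(1,x)-y(1,0)|\le\Lambda\zeta(|x|)+2Ax^2 .
\]
Hence $|\p_xy(1,0)|\le2A^2\Lambda$. \qed

\end{document}
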